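# Oriented graphs of maximum average degree less than four are 2-mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald proved that an oriented graph that is not 2-mixing has maximum average degree at least 7/2. They conjectured that the correct bound is 4. We prove this conjecture. We also show that 4 remains the exact threshold for oriented graphs of any prescribed girth.

## 1. Introduction

An *oriented graph* is a finite digraph with no loops, parallel arcs or directed 2-cycles. A *2-dicolouring* is a colouring of its vertices with two colours that has no monochromatic directed cycle. A digraph is *2-mixing* if any 2-dicolouring can be transformed into any other by recolouring one vertex at a time, keeping a 2-dicolouring throughout. The *maximum average degree* $\operatorname{Mad}(D)$ is the maximum of $2|A(H)|/|V(H)|$ over the non-empty subdigraphs $H$ of $D$.

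**Previous results.** Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald [1] conjectured that every oriented graph with $\operatorname{Mad}<4$ is 2-mixing. They proved this for $\operatorname{Mad}<7/2$. They also proved that $\operatorname{Mad}\ge4$ whenever there is a 2-dicolouring in which no vertex can be recoloured, and gave examples attaining equality.

Picasarri-Arrieta [2] proved that an oriented graph is 2-mixing if every vertex has in-degree or out-degree at most 1. Nisse, Picasarri-Arrieta and Sau [3] strengthened the degeneracy theorems of [1], but with two colours their degeneracy condition covers only acyclic digraphs. To my knowledge, 7/2 has remained the best bound.

**New results.** We prove the conjecture in full.

**Theorem 1.** *Every oriented graph $D$ with $\operatorname{Mad}(D)<4$ is 2-mixing.*

**Corollary 2.** *Every orientation of a triangle-free planar graph is 2-mixing. So is every orientation of a connected graph that has maximum degree at most 4 and is not 4-regular.*

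Indeed, in both cases every subgraph on $n\ge1$ vertices has fewer than $2n$ edges. Examples in [1] show that neither "triangle-free" nor "not 4-regular" can be dropped.

Forbidding short cycles does not raise the threshold in Theorem 1.

**Theorem 3.** *For all $g\ge3$ and $\eta>0$, there is an oriented graph with $\operatorname{Mad}<4+\eta$ that is not 2-mixing and whose underlying graph has girth at least $g$.*

**Method.** We prove Theorem 1 by induction in a larger class of objects, in which *gates* restrict when a vertex may be recoloured. In Section 3 we represent dicolourings as sign patterns of solutions of linear systems. This shows that all proper vertex subsets of a minimal counterexample have spare density. Section 4 uses that spare density to delete vertices of small degree, and Sections 5 and 6 finish by discharging.

Proving a density gap before discharging follows the potential method of Kostochka and Yancey [4]. The deletions resemble the Henneberg reductions of rigidity theory. Our first discharging rule adapts the rule used for frozen dicolourings in [1].

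## 2. Gated systems

A *system* $S$ consists of an oriented graph $D$ on a non-empty vertex set $V$ and a set of *gates*. A gate $(v;p,q)$ consists of a vertex $v$ and an unordered pair of distinct neighbours $p,q$ of $v$. We say that the gate is *at* $v$, and that $p$ and $q$ are *ports at* $v$. A vertex is *plain* if there is no gate at it.

A *state* is a 2-dicolouring $\varphi:V\to\{+1,-1\}$. For a neighbour $p$ of $v$, put $\varepsilon(v,p)=1$ if $v\to p$, and $\varepsilon(v,p)=-1$ if $p\to v$. The *signal* of $p$ at $v$ is $\varepsilon(v,p)\varphi(p)$. A gate $(v;p,q)$ is *open* if $p$ and $q$ have the same signal at $v$. A vertex is *open* if all gates at it are open.

A *move* passes from one state to another by flipping the colour of one open vertex. Moves are reversible, because whether $v$ is open does not depend on its own colour. A *cluster* is a connected component of the graph of states and moves. The system is *connected* if it has exactly one cluster. If $\mathcal C$ is a cluster, so is $-\mathcal C=\{-\varphi:\varphi\in\mathcal C\}$.

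Arcs and gates are called *items*. An item *lies in* $X\subseteq V$ if its two or three vertices all belong to $X$. These items form the system $S[X]$. Put
$$\rho(X)=2|X|-\#\{\text{items lying in }X\}.$$
The system is *sparse* if $\rho(X)\ge1$ for every non-empty $X$. Theorem 1 is the gate-free case of the following theorem.

**Theorem 4.** *Every sparse system is connected.*

A sparse system has at least one state. Indeed, every non-empty subdigraph has a vertex of degree at most 3, hence of in-degree or out-degree at most 1, so we can colour greedily.

Until the end of Section 6, **$S$ is a counterexample to Theorem 4 with the fewest vertices and, subject to that, the fewest items.** Then $|V|\ge2$, the underlying graph of $D$ is connected, and $S$ has at least two clusters.

Reversing all arcs changes neither the states nor the moves. The *dual* of a statement is obtained by reversing all arcs.

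## 3. The density gap

**Lemma 5.** *Every non-empty proper subset $X$ of $V$ has $\rho(X)\ge2$.*

*Proof.* Suppose that $\rho(X)=1$, so $|X|\ge2$. Give each vertex $v$ two real variables $x_v,h_v$. Give each item a linear equation, with its own coefficients:
$$
\begin{aligned}
\text{arc }u\to v:&\quad h_v-h_u=a\,x_u+b\,x_v &&(a,b>0),\\
\text{gate }(v;p,q):&\quad \varepsilon(v,p)x_p-b\,\varepsilon(v,q)x_q=c\,x_v &&(b>0,\ c\in\mathbb R).
\end{aligned}
$$
Call $(x,h)$ *admissible* if $x\ne0$ and all these equations hold for some choice of coefficients. A state $\varphi$ *conforms* to $x$ if $\varphi(v)=\operatorname{sign}x_v$ whenever $x_v\ne0$.

**Step 1. If $(x,h)$ is admissible, then states conforming to $x$ exist and all lie in one cluster $\kappa(x)$.**

Let $Y=\{v:x_v=0\}$, a proper subset of $V$. Sum the arc equations around a directed cycle. The result says that a positive linear combination of the values $x_v$ on the cycle is zero. So every directed cycle not contained in $Y$ has vertices of both signs.

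This settles the case $Y=\varnothing$. Otherwise, it shows that restriction to $Y$ is a bijection from the conforming states to the states of $S[Y]$.

Consider a gate $(v;p,q)$ with $v\in Y$. By its equation, either $p,q\in Y$, or the gate is open in every conforming state. Hence every move of $S[Y]$ gives a move of $S$ between conforming states. By minimality $S[Y]$ is connected, which proves Step 1.

Clearly $\kappa(-x)=-\kappa(x)$. Moreover, **$\kappa$ is locally constant** on admissible pairs: if $x'$ is close enough to $x$, every state conforming to $x'$ also conforms to $x$.

**Step 2. A connected family of admissible pairs for $S[X]$.**

For a state $\varphi$ of $S[X]$, let $\Xi_\varphi$ be the set of pairs $(x,h)\in\mathbb R^X\times\mathbb R^X$ such that:

- $\operatorname{sign}x=\varphi$;
- $h$ strictly increases along every arc whose ends are both coloured $+1$;
- $h$ strictly decreases along every arc whose ends are both coloured $-1$.

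This set is convex, and it is non-empty because both colour classes are acyclic. Also $-\Xi_\varphi=\Xi_{-\varphi}$.

The elements of $\Xi_\varphi$ are admissible for $S[X]$. On a monochromatic arc, $ax_u+bx_v$ can take any value of the required sign. On a bichromatic arc it can take any real value. A gate equation can be satisfied by choosing $c$.

Suppose that a move of $S[X]$ from $\varphi$ to $\varphi'$ flips $v$ from $+1$ to $-1$. The acyclic sets $\varphi^{-1}(+1)$ and $\varphi'^{-1}(-1)$ meet only in $v$. So there is an $h$ with $h_v=0$ that strictly increases along the arcs in the first set and strictly decreases along the arcs in the second.

The segment from $(\varphi,h)$ to $(\varphi',h)$ lies in $\Xi_\varphi\cup\Xi_{\varphi'}$, except for its midpoint. The midpoint is also admissible. There $x\neq0$ since $|X|\ge2$, the arcs at $v$ have differences of the required sign, and the gates at $v$ are satisfied with $b=1$ since they are open. All other items are handled as before.

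Let $\Xi$ be the union of all the sets $\Xi_\varphi$ and one such segment for each move. Since $S[X]$ is connected, $\Xi$ is path-connected.

**Step 3. Extending to $V$.**

Let $m=|V\setminus X|$, and call an item *outer* if it does not lie in $X$. Since $\rho(V)\ge1=\rho(X)$, there are at most $2m$ outer items. Let $\Theta$ be the convex set of all choices of their coefficients. The space $B=\Xi\times\Theta$ is connected.

For $\beta=(\xi,\theta)\in B$, substitute $(x,h)|_X=\lambda\xi$ into the equations of the outer items. This gives a homogeneous linear system $M(\beta)z=0$ in the $2m+1$ unknowns
$$z=\bigl(\lambda,(x_v,h_v)_{v\notin X}\bigr).$$
It always has a non-zero solution.

Each non-zero solution gives an admissible pair for $S$, whose first component we denote by $x(\beta,z)$. Indeed, the items in $X$ are satisfied by homogeneity. If $x=0$, then $\lambda=0$, so $h$ vanishes on $X$. The arc equations and the connectedness of $D$ then give $h=0$, and hence $z=0$.

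For a cluster $\mathcal C$, let $B_{\mathcal C}$ be the set of those $\beta$ for which some unit vector $z\in\ker M(\beta)$ has $\kappa(x(\beta,z))=\mathcal C$. These finitely many sets cover $B$, and $B_{\mathcal C}=B_{-\mathcal C}$. They have three further properties.

- *Each $B_{\mathcal C}$ is non-empty.* Take $\varphi\in\mathcal C$ and $x=\varphi$. Choose $h$ and the coefficients as at the start of Step 2, but on all of $V$. Then take $\xi=(x,h)|_X$ and $\lambda=1$, and normalise $z$.
- *Each $B_{\mathcal C}$ is closed.* Since $\kappa$ is locally constant, $B_{\mathcal C}$ is the projection of a closed subset of the product of $B$ with a compact sphere.
- *$B_{\mathcal C}$ and $B_{\mathcal C'}$ are disjoint unless $\mathcal C'=\pm\mathcal C$.* If the kernel has dimension 1, it has just two unit vectors, which are opposite. If it has dimension at least 2, its unit sphere is connected and so yields a single cluster, equal to its own negative.

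As $B$ is connected and $S$ is not, $S$ has exactly two clusters, $\mathcal C$ and $-\mathcal C\ne\mathcal C$. Therefore every kernel has dimension 1, and $M(\beta)$ is always a $2m\times(2m+1)$ matrix of full rank.

Let $z(\beta)$ be the vector of signed maximal minors of $M(\beta)$. It is a non-zero kernel vector that depends continuously on $\beta$. Hence $\kappa(x(\beta,z(\beta)))$ is constant on $B$.

Now take $\xi$ in some $\Xi_\varphi$ and replace it by $-\xi$. This negates the column of $\lambda$ and leaves the other columns unchanged. So the $\lambda$-coordinate of $z(\beta)$ is unchanged, and all its other coordinates are negated. Thus $x(\beta,z(\beta))$ is negated, both on $X$ and outside $X$. This gives $\mathcal C=-\mathcal C$, a contradiction. ∎

## 4. Reductions

A vertex is *frozen* in a cluster if it has the same colour in all states of that cluster. We fix a family $\mathfrak F$ of clusters and a vertex set $Z$ as follows.

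- If some cluster has a frozen vertex, then $\mathfrak F$ consists of one such cluster, and $Z$ is its set of frozen vertices.
- Otherwise, $\mathfrak F$ consists of all clusters, and $Z=\varnothing$.

A property holds **always** if it holds in every state of every cluster in $\mathfrak F$, and **never** if it always fails. It holds **sometimes** if every cluster in $\mathfrak F$ contains a state in which it holds. When $Z\ne\varnothing$, these words have their ordinary meanings within the chosen cluster.

A *blocking cycle* for $v$ in a state $\varphi$ is a directed cycle through $v$ whose other vertices all have colour $-\varphi(v)$. We will use three simple facts.

**(F1)** Let $u$ be plain, and let $y$ be its only out-neighbour or its only in-neighbour. From any state, at most one move, flipping $u$, gives $u$ the colour opposite to $y$. We call this *resetting* $u$.

**(F2)** Two distinct vertices that are not both in $Z$ sometimes have equal colours and sometimes have different colours. To see this, consider a move that flips one of them.

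**(F3)** If $v\in Z$ is open in a state of the chosen cluster, then $v$ has a blocking cycle in that state.

Suppose that $u$ has a unique out-neighbour $y$. An in-neighbour $t$ of $u$ is *short* if $y\to t$, and *long* otherwise. When $u$ is understood, $a\leadsto b$ means that $D-u$ contains a monochromatic directed path from $a$ to $b$ in the state under consideration.

**Lemma 6.** *A plain vertex $u$ is neither a source nor a sink. Moreover, if $u$ is plain, has degree at most 3 and has a unique out-neighbour $y$, then none of the following occurs. In (R3)–(R5), $u$ has two in-neighbours $s$ and $t$.*

- **(R1)** *All in-neighbours of $u$ are short; or $u$ has degree 2 and is not a port at any vertex.*
- **(R2)** *All in-neighbours of $u$ are long, $u$ is a port at some vertex, and sometimes $\varphi(u)=\varphi(y)$.*
- **(R3)** *The vertex $t$ is long, $u$ is not a port at $t$, and sometimes $y\not\leadsto t$. In addition, either $s$ is short or $u$ is not a port at any vertex.*
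- **(R4)** *The vertex $s$ is short, $t$ is a source, there is no arc $t\to y$, and sometimes $\varphi(t)\ne\varphi(y)$.*
- **(R5)** *The vertex $t$ is long, $u$ is a port at $t$, there is no arc $t\to s$, and sometimes both $\varphi(u)=\varphi(t)$ and $t\not\leadsto s$.*

*Proof.* We first set up the framework common to all cases.

**Normalisation.** Two gates $(v;u,p)$ and $(v;u,q)$ can be replaced by $(v;u,p)$ and $(v;p,q)$ without changing the moves. This does not decrease $\rho(V)$, and it decreases any other $\rho(X)$ by at most 1. By Lemma 5 the result is again a minimal counterexample. The vertex $u$ is still plain and is a port at the same vertices. So we may assume that at each vertex, at most one gate has port $u$.

**Lifting.** In each case we construct a sparse system $S'$ on $V-u$ whose digraph $D'$ contains $D-u$. Write $(\psi,c)$ for the extension of $\psi$ that gives $u$ colour $c$. Call a state of $S$ *compatible* if its restriction is a state of $S'$. We verify two properties.

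1. For every move $\psi\to\psi'$ of $S'$, there is a colour $c$ such that $(\psi,c)\to(\psi',c)$ is a move of $S$.
2. Every cluster in $\mathfrak F$ contains a compatible state.

These properties give a contradiction. By minimality $S'$ is connected. Since $u$ is plain, two states that differ only at $u$ are joined by a move. So property 1 puts all compatible states in one cluster. Compatibility is preserved by negation, so this cluster has no frozen vertex. By property 2 it is the only member of $\mathfrak F$, which contradicts the choice of $\mathfrak F$.

If $u$ is a source or a sink, take $S'=S[V-u]$. All states are compatible. To lift a flip of $v$, choose $c$ to open the gate at $v$ with port $u$, if there is one. This proves the first assertion.

**Sparsity.** In the remaining cases, $S'$ is obtained from $S[V-u]$ by two operations.

- We add $\nu\le2$ *new items* lying in $N(u)$. If $\nu=2$, they together involve three vertices.
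- Each gate $(v;u,p)$ is either *dropped* or *redirected* to a neighbour $v'$ of $v$ in $D'$. Redirecting replaces it by $(v;v',p)$, which is omitted if $v'=p$.

Items already present are not duplicated. In every case we will have
$$\nu\le d(u)-2+\#\{\text{dropped gates}\}.\tag{1}$$

Such an $S'$ is sparse. Let $\rho'$ be its potential. By (1), $\rho'(V-u)\ge\rho(V)\ge1$. For a non-empty $X\subsetneq V-u$, put $j=|X\cap N(u)|$. If $j=0$, then $\rho'(X)=\rho(X)$. If $j\ge1$, at most $j-1$ new items lie in $X$, and each redirected gate lying in $X$ comes from a gate lying in $X+u$. By Lemma 5,
$$\rho'(X)\ge\rho(X+u)-2+j-(j-1)\ge1.$$

**Cases (R1), (R3) and (R4).** If $d(u)=2$, call the in-neighbour $s$ and add no new item. If $d(u)=3$, add the gate $(y;s,t)$ in (R1), the arc $t\to y$ in (R3), and the arc $y\to t$ in (R4). The hypotheses ensure that $D'$ is oriented and that property 2 holds.

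Redirect a gate at an in-neighbour $v$ of $u$ to $y$, and a gate at $y$ to $s$. Whenever such a gate exists, the hypotheses ensure that $D'$ contains the arc $y\to v$, or the arc $y\to s$, respectively.

To lift a flip of a vertex other than $y$, take $c=-\psi(y)$. No directed cycle through $u$ is then monochromatic. At a redirected gate at the flipped vertex, $u$ and $y$ both have signal $-\psi(y)$.

To lift a flip of $y$, take $c=-\psi(s)$. At a redirected gate at $y$, both $u$ and $s$ have signal $\psi(s)$. A monochromatic directed cycle, before or after the flip, would have to use $t\to u\to y$. This is impossible in each case:

- in (R1), the new gate forces $\psi(t)=\psi(s)\ne c$;
- in (R3), the arc $t\to y$ would give a monochromatic directed cycle in $D'$;
- in (R4), $t$ is a source of $D$.

**Case (R2).** Add an arc to $y$ from each in-neighbour of $u$, and drop all gates with port $u$. Then $D'$ is oriented and (1) holds.

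Every directed cycle through $u$ can be shortcut in $D'$. So both extensions of any state of $S'$ are states of $S$, and we may choose $c$ to open the dropped gate at the flipped vertex, if there is one.

A state with $\varphi(u)=\varphi(y)$ is compatible. Indeed, a monochromatic directed cycle of $D'$ uses at most one new arc, and that arc can be rerouted through $u$.

**Case (R5).** Add the arcs $s\to t$ and $t\to y$. Of the gates with port $u$, drop the one at $t$, and redirect those at $s$ and $y$ to $t$. Then $D'$ is oriented and (1) holds.

If $\psi$ is a state of $S'$, then $(\psi,\psi(t))$ is a state of $S$. Otherwise $y\leadsto s$ or $y\leadsto t$ in colour $\psi(t)$, and the new arcs would complete a monochromatic closed directed walk in $D'$. So a flip of a vertex other than $t$ lifts with $c=\psi(t)$, since $u$ and $t$ then have equal signals at $s$ and at $y$.

Now consider a flip of $t$, and let $c$ be either colour. Name the two states of $S'$ so that $\psi(t)=c=-\psi'(t)$. We know that $(\psi,c)$ is a state. So is $(\psi',c)$: its class of colour $c$ is contained in that of $(\psi,c)$, and its other class is a class of $\psi'$. We may therefore choose $c$ to open the dropped gate.

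Finally, a state with $\varphi(u)=\varphi(t)$ and $t\not\leadsto s$ is compatible. A monochromatic directed cycle of $D'$ that uses $t\to y$ gives one in $D$, by replacing $s\to t\to y$ with $s\to u\to y$ if it also uses $s\to t$, and by inserting $u$ otherwise. Any other monochromatic directed cycle of $D'$ uses $s\to t$ and gives $t\leadsto s$. ∎

## 5. Discharging

Give each vertex $v$ the charge $d(v)+2r(v)$, where $r(v)$ is the number of gates at $v$. The total charge is twice the number of items, so it is less than $4|V|$. Call a vertex *light* if it is plain and has degree at most 3.

**Rule 1.** Let $t,u\in Z$ have opposite colours. Suppose that $t\to u$, that $u$ never has an out-neighbour of its own colour, and that $t$ always has an in-neighbour of its own colour. Then $t$ gives 1 to $u$. The dual rule also applies.

Directed cycles have length at least 3. Hence an arc $t\to u$, where $u$ has no out-neighbour of its own colour, lies on no blocking cycle for $t$.

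**Lemma 7.** *A plain vertex that gives charge under Rule 1 is not light, and has charge at least 4 after Rule 1.*

*Proof.* By duality, assume that the plain vertex $t$ gives to an out-neighbour. In every state of the chosen cluster, $t$ has an in-neighbour of its own colour. By (F3), it also has an in-neighbour and an out-neighbour on a blocking cycle. It gives nothing to these three neighbours. Thus $d(t)\ge4$.

We are done unless $t$ gives to all but exactly three neighbours, namely two in-neighbours $a,b$ and an out-neighbour $z$. In that case $z$ always has the colour opposite to $t$, and $a,b$ always have different colours. Hence $a,b,z\in Z$.

Say that $b$ has the colour opposite to $t$. Then $b$ always precedes $t$ on a blocking cycle, so it always has an in-neighbour of its own colour. Also, $t$ never has an out-neighbour of its own colour. So $b$ gives 1 to $t$, and $t$ has charge at least 4. ∎

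By Lemma 6, a light vertex has degree 2 or 3 and, up to duality, has a unique out-neighbour.

**Lemma 8.** *Let $u$ be light, with unique out-neighbour $y$. If $u\in Z$, then $y\in Z$, and $u,y$ have opposite colours. If $d(u)=2$, then $u$ receives 2 under Rule 1. If $d(u)=3$ and $u$ receives nothing under Rule 1, then $u$ is a port at a neighbour $t$ for which one of the following holds.*

- **(I)** *We have $u\notin Z$, the vertex $t$ is a long in-neighbour, and the other in-neighbour is short.*
- **(II)** *We have $u\in Z$, the vertex $t$ is a long in-neighbour, and sometimes $y\leadsto t$.*
- **(III)** *We have $u\in Z$ and $t=y$, and there is always a monochromatic directed path of length at least 2 starting at $t$.*

*Proof.* The first assertion follows from (F1). Since (R1) does not occur, $u$ has a long in-neighbour, and if $d(u)=2$ then $u$ is a port at some vertex.

Suppose that $u\notin Z$. By (F2), sometimes $\varphi(u)=\varphi(y)$. In such a state, $y\not\leadsto t$ for every in-neighbour $t$. If all in-neighbours were long, then (R2) or (R3) would occur. So one in-neighbour is short and one is long. Since (R3) does not occur, $u$ is a port at the long one. This is (I).

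Suppose that $u\in Z$. By (F3), in every state of the chosen cluster we have $y\leadsto t$ for some in-neighbour $t$. If a single in-neighbour $t$ works in all these states, then $t\in Z$ and $t$ gives 1 to $u$. This is necessarily the case when $d(u)=2$, and then $y$ also gives 1 to $u$ by the dual rule.

Otherwise $d(u)=3$, and each in-neighbour $t$ sometimes has $y\not\leadsto t$. Applying this to the other in-neighbour shows that each also sometimes has $y\leadsto t$. If $u$ is a port at a long in-neighbour, we have (II). If not, then since (R3) does not occur, both in-neighbours are long and $u$ is a port at $y$. This gives (III). ∎

**Rule 2.** Each light vertex of degree 3 that receives nothing under Rule 1 receives 1 from one neighbour $t$ supplied by Lemma 8 or its dual.

Plain vertices give nothing under Rule 2. By Lemmas 7 and 8, every plain vertex ends with charge at least 4. So some non-plain vertex ends with charge at most 3. A vertex gives at most 1 to each neighbour, and we obtain the following conclusion.

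> There is a vertex $t$ that has exactly one gate and gives charge to all but at most one of its neighbours.

## 6. The remaining vertex

Fix such a vertex $t$, and call the neighbours to which it gives charge its *clients*. A client $u$ is *rigid* if $t$ and $u$ are both in $Z$ and have opposite colours. Otherwise it is *loose*.

A client $u$ with $t\to u$ has the following properties. The dual properties hold for clients with $u\to t$.

**(A)** If $u$ is loose, it is of type (I) or (II), and $t,u$ are not both in $Z$. In particular, $u$ is plain and is a port at $t$. It has one out-neighbour $y_u$ and two in-neighbours $t,s_u$, and $t$ is long.

**(B)** If $u$ is rigid, then $t$ sometimes has an in-neighbour of its own colour. Moreover, either $u$ never has an out-neighbour of its own colour, or $u$ is *special*. Here special means that $t$ is the only in-neighbour of $u$, that $u$ is a port at $t$, and that there is always a monochromatic directed path of length at least 2 ending at $t$.

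To check these properties, note that $u$ receives its charge by Rule 1, by (I), by (II), or by the dual of (III). The first and last possibilities give (B). Type (I) gives (A), as does type (II) when $t\notin Z$. For type (II) with $t\in Z$, a state with $y_u\leadsto t$ shows that $\varphi(t)=\varphi(y_u)=-\varphi(u)$, and (B) follows.

Since $t$ has only one gate, it has at most two loose clients. By duality, we may assume that **all out-neighbours of $t$ are clients**.

**Step 1. No out-neighbour of $t$ is loose.**

Suppose that $u$ is a loose out-neighbour. We claim that if $t\to s_u$, then the client $s_u$ is also loose. Suppose instead that it is rigid. Then $t\in Z$, so $u\notin Z$ and $u$ has type (I). Thus $s_u$ has the two in-neighbours $t$ and $y_u$, and is not special. By (B), $u$ always has the colour opposite to the frozen vertex $s_u$. This contradicts $u\notin Z$ and proves the claim.

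There are at most two loose clients and no directed 2-cycles. So, replacing $u$ by $s_u$ if necessary, we may assume that there is no arc $t\to s_u$.

In each cluster of $\mathfrak F$, use (F2) to choose a state with $\varphi(u)=\varphi(t)$. If $t$ has another loose out-neighbour $u'$, reset $u'$. A monochromatic directed path from $t$ to $s_u$ in $D-u$ would have length at least 2. Its second vertex cannot be rigid, so it would be $u'$. But the only out-neighbour of $u'$ now has the opposite colour. Hence $t\not\leadsto s_u$, and (R5) occurs, a contradiction.

Consequently $t$ never has an out-neighbour of its own colour. By the dual of (B), **every client that is an in-neighbour of $t$ is loose**.

**Step 2. The vertex $t$ has no out-neighbour.**

Suppose that it has one. That neighbour is rigid, so $t\in Z$.

If $t$ has no loose client, then it has at most one in-neighbour. By (B), this in-neighbour exists and sometimes has the colour of $t$. In such a state all signals at $t$ equal $-\varphi(t)$, so $t$ is open, and $t$ has no blocking cycle. This contradicts (F3).

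So $t$ has a loose in-neighbour $u$, which is a port at $t$ and is not in $Z$. By (F2) applied to the two ports, $t$ is sometimes open, and then it has a blocking cycle. By (B), the successor $q$ of $t$ on this cycle is special. The gate at $t$ is therefore $(t;u,q)$. Hence $u$ is the only loose client, and $t$ has at most one other in-neighbour.

Choose a state of the cluster with $\varphi(u)=\varphi(t)$. Both ports have signal $-\varphi(t)$, so $t$ is open and has a blocking cycle. Thus the other in-neighbour of $t$ exists and has colour $-\varphi(t)$.

Now reset $u$, making its colour opposite to that of its only in-neighbour. In the resulting state, no monochromatic directed path of length at least 2 ends at $t$. This contradicts the fact that $q$ is special.

**Step 3. The final contradiction.**

We now know that $t$ is a sink and that all its clients are loose. Reverse all arcs, so that **$t$ is a source**.

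Since $t$ has a gate, it has at least two neighbours, and hence at least one client. No client has type (II), since no arc enters $t$. So every client $u$ has type (I): $u\notin Z$ and $s_u$ is short.

By (F2), $t$ is sometimes open. It lies on no directed cycle, so $t\notin Z$ by (F3). By (F2) again, and since (R4) does not occur,
$$t\to y_u\qquad\text{for every client }u.$$

*Case 1: no $y_u$ is a client.* Then $t$ has a unique neighbour $z$ that is not a client, and $y_u=z$ for every client $u$. Fix a client $u$. Since $s_u\to u$, the vertex $s_u$ is neither $z$ nor a client. So there is no arc $t\to s_u$.

In each cluster of $\mathfrak F$, choose a state with $\varphi(t)\ne\varphi(z)$ and reset all clients. Now $\varphi(u)=\varphi(t)$, and every monochromatic directed path starting at $t$ has length at most 1. So (R5) occurs, a contradiction.

*Case 2: $u'=y_u$ is a client for some client $u$.* The gate is $(t;u,u')$. Put $z=y_{u'}$. Every directed cycle through $u$ or $u'$ uses the arc $u'\to z$.

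From any state, reset $u'$ to colour $-\varphi(z)$. Then give $u$ colour $-\varphi(z)$, which is allowed because $u$ is plain and the arc $u'\to z$ is bichromatic. The gate is now open, so flip $t$. Finally, undo the preparatory moves in reverse order. These remain moves, since $u,u'$ are plain and $t$ lies on no directed cycle.

Thus deleting the gate at $t$ does not change the clusters. The resulting system is a counterexample with fewer items, contradicting the choice of $S$.

This proves Theorem 4, and hence Theorem 1. ∎

## 7. Sharpness at every girth

*Proof of Theorem 3.* Let $\ell\ge3$ be odd, with $6/\ell<\eta$. Let $Q$ be the digraph on $\{0,\dots,5\ell\}$ with the arcs $i+1\to i$ for $0\le i<5\ell$, together with
$$0\to\ell,\qquad 3\ell\to0,\qquad 5\ell\to2\ell,\qquad 4\ell\to5\ell.$$
Every arc joins indices of opposite parity, and every index has an out-neighbour smaller than one of its in-neighbours.

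The underlying graph of $Q$ has maximum degree 3. It is a path with four added edges, and each of its cycles has at least $\ell$ vertices. So every set $I$ of indices spans at most $(1+3/\ell)|I|$ arcs.

Put $N=6^g$, and take disjoint sets $A_0,\dots,A_{5\ell}$ of a common size $m>3N$. Run one directed path through all vertices of the even-indexed sets, visiting these sets in increasing order. Do the same for the odd-indexed sets. For each arc $i\to j$ of $Q$, add a perfect matching directed from $A_i$ to $A_j$. All degrees are at most 5, so balls of radius $g$ in the underlying graph have at most $N$ vertices.

**Girth.** A standard switching argument adds the matchings one at a time while keeping the girth at least $g$. Choose a largest partial matching $F$ between $A_i$ and $A_j$ that can be added. Suppose that $a\in A_i$ and $b\in A_j$ are unmatched.

Every unmatched vertex of $A_j$ is within distance $g$ of $a$, so $|F|\ge m-N>2N$. Hence some $a'b'\in F$, with $a'\in A_i$, has both ends at distance greater than $g$ from both $a$ and $b$. Replace $a'b'$ by $ab'$ and $a'b$.

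Any new cycle contains either an old path between $\{a,b\}$ and $\{a',b'\}$, or an old path from $a'$ to $b'$ other than the edge $a'b'$. So it has length at least $g$. This contradicts the maximality of $F$.

**Density.** Suppose that a vertex set has $n_i$ vertices in $A_i$ and $n$ vertices in total. It spans at most $n$ arcs of the two paths. The number of matching arcs it spans is at most
$$\sum_{ij\in A(Q)}\min(n_i,n_j)=\sum_{k\ge1}\bigl|A\bigl(Q[\{i:n_i\ge k\}]\bigr)\bigr|\le(1+3/\ell)\,n.$$
So the maximum average degree is at most $4+6/\ell<4+\eta$.

**Failure of mixing.** Give $A_i$ the colour $(-1)^i$. Each colour class induces a directed path, so this is a 2-dicolouring. On the path of the opposite colour, every vertex has an out-neighbour that precedes one of its in-neighbours. Hence no vertex can be recoloured, and this dicolouring cannot be transformed into its negative. ∎
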